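\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\hd}{\dim_{\mathrm H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}

\begin{document}
\title[Classification of dimension spectra]{Topological classification of the dimension spectra of infinite conformal iterated function systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dimension spectrum of an infinite iterated function system (IFS) records the Hausdorff dimensions of all its subsystems. Chousionis, Leykekhman and Urba\'nski proved that the spectrum of a conformal IFS is compact and perfect. They conjectured the converse, which Das and Simmons refuted. We prove that the converse does hold topologically: every non-empty compact perfect subset of the line is homeomorphic to the spectrum of a conformal IFS. We also classify conformal spectra up to increasing homeomorphisms of $[0,\infty)$, where exactly one further obstruction appears. In addition, we disprove three conjectures of Das and Simmons, and show that self-similar, conformal and strongly irreducible self-affine systems have three different classes of spectra.
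\end{abstract}

\maketitle

\section{Introduction}

An infinite iterated function system (IFS) is a sequence $\F=\{S_n\}_{n\in\N}$ of injective self-maps of a compact set $X\subset\R^d$ with Lipschitz constants at most some $\alpha<1$. Each non-empty $I\subset\N$ has a limit set $F_I$, formed by the points $\lim_m S_{i_1}\circ\dots\circ S_{i_m}(z)$ with all $i_j\in I$. The \emph{dimension spectrum} of $\F$ is
$$D(\F)=\{\hd F_I:\emptyset\ne I\subset\N\}.$$
This paper is about which sets arise in this way.

The subject grew out of the Texan conjecture of Hensley and of Mauldin and Urba\'nski, on continued fractions with restricted digits. Kesseb\"ohmer and Zhu \cite{KZ} settled it by showing that the continued fraction system has spectrum $[0,1]$, and they also found systems whose spectrum is nowhere dense. Chousionis, Leykekhman and Urba\'nski then obtained a general restriction. (For us, the definition of a conformal IFS includes the open set condition and bounded distortion.)

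\begin{thm}[\cite{CLU}, Theorem 1.2]\label{clu}
If $\F$ is an infinite conformal IFS, then $D(\F)$ is compact and perfect.
\end{thm}

They conjectured that every compact perfect subset of $[0,\infty)$ containing $0$ is such a spectrum. Das and Simmons \cite{DS} gave a counterexample, and proposed instead that spectra have a rather rigid structure. Jurga \cite{Ju} showed that Theorem \ref{clu} persists for planar self-affine systems with the strong open set condition and strongly irreducible subsystems, and that it fails for general self-affine systems. To our knowledge, the question of which compact perfect sets occur has remained open even up to homeomorphism. We answer this topological question completely.

Let $K\subset\R$ be compact. A \emph{gap} of $K$ is a bounded component of $\R\setminus K$. An \emph{edge} of $K$ is $\min K$, $\max K$ or an endpoint of a gap. A point is \emph{solid} if it lies in a non-degenerate interval contained in $K$. Two subsets of $[0,\infty)$ are \emph{equivalent} if an increasing homeomorphism of $[0,\infty)$ maps one onto the other.

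\begin{thm}\label{main}
A set $K\subset[0,\infty)$ is equivalent to the dimension spectrum of an infinite conformal IFS if and only if it is compact and perfect, contains $0$, and satisfies one of the following conditions:
\begin{itemize}
\item[(A)] $0$ is solid;
\item[(B)] no edge of $K$ is solid.
\end{itemize}
The IFS can be chosen to consist of $C^\infty$ maps of $[0,1]$ with disjoint images. In case {\rm(B)} these maps can be similarities.
\end{thm}

For instance, if $C$ is the middle-third Cantor set, then $[0,1]\cup(1+C)\cup[2,3]$ is equivalent to a conformal spectrum, whereas $C\cup[1,2]$ is not. Once the order is forgotten the obstruction disappears, and we obtain the topological converse of Theorem \ref{clu}.

\begin{cor}\label{homeo}
Every non-empty compact perfect subset of $\R$ is homeomorphic to the dimension spectrum of an infinite conformal IFS.
\end{cor}

This is in sharp contrast with the set of subsums of a convergent positive series, which is the usual model for a spectrum. By the theorem of Guthrie and Nymann \cite{GN}, such a set is a finite union of intervals, a Cantor set or a Cantorval.

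Nonlinear maps are needed in case (A). Together with Theorem \ref{main}, the next result answers the question in \cite{DS} of whether conformal and self-similar spectra differ.

\begin{thm}\label{selfsim}
Let $\F$ be an infinite conformal IFS of similarities. If $\max D(\F)$ is solid, then $D(\F)$ is a finite union of intervals.
\end{thm}

Write $\dim_xD=\lim_{\eps\to0}\hd(D\cap(x-\eps,x+\eps))$. Das and Simmons \cite{DS} made three conjectures about conformal spectra $D$. The first is that $D$ and its mirror image $\max D-D$ are both spectra only if $D$ is an interval. The second is that $\dim_xD$ is continuous and non-increasing on $D$. The third is that $D$ is a finite union of intervals, or has dimension zero, or satisfies $\dim_xD=\min\{1,c/x\}$ for some $0<c<\max D$.

\begin{thm}\label{dsfalse}
Each of these three conjectures fails for some conformal IFS on $[0,1]$.
\end{thm}

Finally we return to self-affine systems. Here the expected value of $\hd F_I$ is the affinity dimension; see \cite{Fa,BHR,LPZ} for finite systems and \cite{KR,KM} for infinite ones. The pathologies in \cite{Ju} come from subsystems which fail to attain this value. We show that the spectra remain very varied when there are no such subsystems.

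\begin{thm}\label{affine}
{\rm(i)} Every non-empty compact perfect subset of $\R$ is homeomorphic to the spectrum of a planar self-affine IFS with disjoint images, in which every subsystem has Hausdorff dimension equal to its affinity dimension.

{\rm(ii)} There is a planar self-affine IFS with disjoint images, in which every subsystem of at least two maps is strongly irreducible, and whose spectrum is not equivalent to that of any conformal IFS.
\end{thm}

The main difficulty is that one sequence of maps determines the whole spectrum, so that a gap opened in one place tends to come with gaps everywhere else. We overcome this by inserting maps whose contributions to the pressure satisfy many exact relations at one exponent $y$, and lose these relations at all other exponents. This opens a gap at $y$ and spares the points away from it. The remaining tools are classical: Kakeya's criterion for subsums \cite{Ka}, which was brought to this subject in \cite{KZ}, and a back-and-forth argument. Our results are topological, and we do not characterise spectra as metric subsets of the line.

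Section 2 contains background and introduces additive models for the pressure. Section 3 establishes the obstruction. The two ways of opening a gap are developed in \S4 and used in \S5 to prove Theorem \ref{main}. The remaining theorems are proved in \S6.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$ and $\N_{>n}=\N\setminus[n]$. The notation $a\asymp b$ means that $a/b$ lies between two positive constants.

\subsection{Conformal systems}
We use the definition of a conformal IFS from \cite{MU1}. On $X=[0,1]$ it is satisfied by any uniformly contracting $C^2$ embeddings $S_n\colon X\to(0,1)$ with disjoint images and with $(\log|S_n'|)'$ uniformly bounded. For a word $w=i_1\dots i_m$ put $S_w=S_{i_1}\circ\dots\circ S_{i_m}$. Define
$$P_I(x)=\lim_{m\to\infty}\Big(\sum_{w\in I^m}\|S_w'\|_\infty^x\Big)^{1/m},\qquad s(I)=\inf\{x>0:P_I(x)\le1\},$$
with $P_\emptyset=0$, and let $\theta=\inf\{x>0:\sum_n\|S_n'\|_\infty^x<\infty\}$. On $(\theta,\infty)$ the function $P_I$ is finite and log-convex, and $P_I(x+u)\le\alpha^uP_I(x)$ for $u\geq0$. We need three results of Mauldin and Urba\'nski.
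\begin{itemize}
\item[(F1)] $\hd F_I=s(I)$ \cite[Theorem 3.15]{MU1}.
\item[(F2)] $[0,\theta)\subset D(\F)$ \cite[Theorem 6.2]{MU2}.
\item[(F3)] If $P_I(x)=1$, there is a probability measure $\nu$ on $F_I$ such that $\nu(S_nE)=\int_E|S_n'|^x\,d\nu$ for all $n\in I$ and all Borel sets $E$ \cite[\S3]{MU1}.
\end{itemize}

\subsection{Additive spectra}
A \emph{weight} is a continuous function $\vp\colon(0,\infty)\to(0,\infty)$ with $\vp(x+u)\le2^{-u}\vp(x)$ for $u\ge0$. We consider sequences $\vp=(\vp_n)_{n\in\N}$ of weights with $\sum_n\vp_n(x)<\infty$ for every $x>0$, and set
$$\vp_I=\sum_{n\in I}\vp_n,\qquad s(I)=\inf\{x>0:\vp_I(x)\le1\},\qquad D(\vp)=\{s(I):I\subset\N\}.$$
Thus $0\in D(\vp)$, and $x>0$ lies in $D(\vp)$ exactly when $1$ lies in the set of subsums $\Sigma(x)=\{\vp_I(x):I\subset\N\}$. The decay of weights gives two estimates. First,
\begin{equation}\label{shift}
\vp_J(\eps)\le\eta\quad\Longrightarrow\quad s(I)\le s(I\cup J)\le\max\{s(I),\eps\}+2\eta .
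\end{equation}
Second, for any weight $\chi$ and $\eta\le1/2$,
\begin{equation}\label{level}
\operatorname{Leb}\{x:1-\eta\le\chi(x)\le1\}\le2\eta .
\end{equation}

A summable sequence of positive numbers $a_n$ satisfies \emph{Kakeya's condition} if $a_n\le\sum_{m>n}a_m$ for all $n$. In that case the greedy algorithm shows that its subsums fill $[0,\sum_na_n]$. The sequence need not be monotone.

We call $\vp'$ an \emph{$(n,\eps)$-perturbation} of $\vp$ if $\vp'_m=\vp_m$ for $m\le n$, and both $\sum_{m>n}\vp_m(\eps)$ and $\sum_{m>n}\vp'_m(\eps)$ are at most $\eps$. It is then also an $(n,\eps')$-perturbation for all $\eps'>\eps$.

\begin{lma}\label{limit}
{\rm(a)} If $\vp'$ is an $(n,\eps)$-perturbation of $\vp$, then $D(\vp)$ and $D(\vp')$ are within Hausdorff distance $3\eps$.

{\rm(b)} Suppose that $\vp^{k+1}$ is an $(n_k,\eps_k)$-perturbation of $\vp^k$ for each $k$, where $n_{k+1}>n_k$ and $\eps_{k+1}\le\eps_k/2$. Then the termwise limit $\vp^\infty$ is summable at every $x>0$, and $\vp^j$ is an $(n_k,2\eps_k)$-perturbation of $\vp^k$ whenever $k<j\le\infty$.
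\end{lma}

\begin{proof}
By \eqref{shift}, for both sequences in (a) the number $s(I)$ exceeds $s(I\cap[n])$ by at most $3\eps$. In (b), let $k\le i<j$. The terms of $\vp^j$ with index in $(n_i,n_{i+1}]$ are terms of $\vp^{i+1}$, so their total at $x=\eps_k$ is at most $\eps_i$. If $j$ is finite, the same bound holds for $i=j-1$ and the whole range $(n_{j-1},\infty)$. Now sum over $i$.
\end{proof}

\subsection{Systems with additive pressure}
The sequence $\vp_n(x)=\lambda_n^x$ is realised, up to dividing the spectrum by a constant $\Lambda$, by similarities with ratios $\lambda_n^\Lambda$ and disjoint images. Nonlinear maps give more general weights.

\begin{lma}\label{realise}
Let $p\in\N$ and $0<r<1$, and write $t=r^x$. Let $a_n,b_n\in(0,1/2]$, where $\log(b_n/a_n)$ is bounded and $\sum_na_n^x<\infty$ for all $x>0$. Then there are $\Lambda\ge1$ and a conformal IFS $\{B_1,\dots,B_p,S_1,S_2,\dots\}$ of $C^\infty$ maps of $[0,1]$ with disjoint images, with the following property. Suppose that a subsystem has at least two maps, and consists of $j$ of the $B_i$ and the $S_n$ with $n\in I$. Then its dimension is $x/\Lambda$, where $x>0$ is the unique solution of
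\begin{align}
jt+\sum_{n\in I}a_n^x&=1&&\text{if }j<p,\label{low}\\
\sum_{n\in I}\Big(a_n^x+\frac{t^p}{1-t^p}\,b_n^x\Big)&=\frac{1-pt}{1-t^p}&&\text{if }j=p.\label{high}
\end{align}
\end{lma}

\begin{proof}
Raising $r,a_n,b_n$ to the power $\Lambda$ divides the solutions by $\Lambda$. We may therefore assume that $pr<1/2$ and $\sum_n\max\{a_n,b_n\}<1/2$, and prove the lemma with $\Lambda=1$.

Let the $B_i$ be increasing affine maps of ratio $r$ with disjoint images in $(0,1/2)$, and put $Y=B_1\circ\dots\circ B_p[0,1]$. For $0\le i<p$ and $k\neq i+1$, consider the images under $B_1\circ\dots\circ B_i$ of $[1/2,1]$ and of $B_k[0,1]$. These finitely many closed intervals miss $Y$. Choose a smooth $\chi\colon[0,1]\to[0,1]$ which vanishes on them and equals $1$ on $Y$. Let $S_n'=a_n^{1-\chi}b_n^\chi$, with the images of the $S_n$ disjoint and contained in $(1/2,1)$. This defines a conformal IFS with $\theta=0$, and $\chi=1_Y$ on its limit set.

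A subsystem with at least two maps has pressure $1$ at its dimension $x$. Let $\nu$ be the measure from (F3). Then $\nu(Y)=0$ if $j<p$, and $\nu(Y)=t^p$ if $j=p$. Adding up the masses of the images gives
$$1=jt+\sum_{n\in I}\big(a_n^x(1-\nu(Y))+b_n^x\nu(Y)\big),$$
which is \eqref{low} or \eqref{high}. The solution is unique, because the left-hand sides decrease in $x$ and $(1-pt)/(1-t^p)$ is constant for $p=1$ and decreasing in $t\in(0,1)$ for $p\ge2$.
\end{proof}

\section{Pressure estimates and the obstruction}

Let $\Phi$ be a positive function on finite words over $\N$ such that $\sum_n\Phi(n)<\infty$ and
$$c^{-1}\Phi(v)\Phi(w)\le\Phi(vw)\le\Phi(v)\Phi(w).$$
Put $P_I=\lim_m(\sum_{w\in I^m}\Phi(w))^{1/m}$ and $C=c^2$. The next two lemmas are versions of estimates in \cite{KZ,CLU} and \cite[Lemma 3.1]{Ju}. We include their short proofs.

\begin{lma}\label{twosided}
If $I$ and $J$ are disjoint, then
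$$P_I+C^{-1}\sum_{n\in J}\Phi(n)\le P_{I\cup J}\le P_I+C\sum_{n\in J}\Phi(n).$$
\end{lma}

\begin{proof}
We have $P_I^k\le\sum_{w\in I^k}\Phi(w)\le cP_I^k$. Consider the words of length $m$ with letters from $J$ in $j$ prescribed places and letters from $I$ elsewhere. Cutting at those places shows that their total lies between $c^{-2j}$ and $c^{j+1}$ times $P_I^{m-j}(\sum_{n\in J}\Phi(n))^j$. Sum over the places using the binomial theorem, and take $m$th roots.
\end{proof}

\begin{lma}\label{greedy}
Suppose that $\sum_{m>n}\Phi(m)\ge C^2\Phi(n)$ for all $n>n_0$. If $I_0\subset[n_0]$ and $P_{I_0}\le1\le P_{I_0\cup\N_{>n_0}}$, then $P_I=1$ for some $I$.
\end{lma}

\begin{proof}
Suppose that $J\subset[n-1]$ satisfies $P_J\le1\le P_{J\cup\N_{>n-1}}$. Add $n$ to $J$ if $P_{J\cup\{n\}}\le1$. Otherwise leave it out, and note that $P_{J\cup\N_{>n}}\ge P_J+C\Phi(n)\ge P_{J\cup\{n\}}>1$. In both cases the two inequalities pass to the next stage. By Lemma \ref{twosided}, the limiting set has pressure $1$.
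\end{proof}

\begin{prop}\label{obstruction}
If the spectrum $D$ of an infinite conformal IFS has a solid edge, then $0$ is solid.
\end{prop}

\begin{proof}
By (F2) we may assume that $\theta=0$. Order the maps so that $r_n=\|S_n'\|_\infty$ is non-increasing, and put
$$T_n(x)=\sum_{m>n}(r_m/r_n)^x,$$
which is non-increasing in $x$. By bounded distortion, Lemma \ref{twosided} applies to $\Phi(w)=\|S_w'\|_\infty^x$, with a single constant $C$ for all $x\in(0,d+1]$. Consequently $I\mapsto s(I)$ is continuous on the compact space $\{0,1\}^\N$. Moreover, if $s(I)>0$, then adding or removing an element of $I$ strictly changes $s(I)$.

Let $y>0$ be a solid edge. Then $D$ contains an interval on one side of $y$ and misses an interval on the other. We claim that
\begin{equation}\label{infT}
\inf_nT_n(y/2)>0.
\end{equation}
If not, let $n\to\infty$ along a sequence on which $T_n:=T_n(y/2)\to0$. Put $u_n=\sqrt{T_n}\,r_n^y$ and $x_n=y\pm u_n$, with the sign for which $x_n\in D$. Choose $I_n$ with $s(I_n)=x_n$. Passing to a subsequence, $I_n\to I$ with $s(I)=y$.

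If $D$ misses an interval to the left of $y$, then $I$ is finite, since deleting a large element would give a dimension slightly below $y$. In this case $I\subset I_n$ eventually. If $D$ misses an interval to the right, then similarly $I$ is cofinite and $I_n\subset I$ eventually. In both cases Lemma \ref{twosided} gives
$$\sum_{m\in I\triangle I_n}r_m^{x_n}\asymp|P_I(x_n)-P_{I_n}(x_n)|=|P_I(x_n)-P_I(y)|\asymp\sqrt{T_n}\,r_n^y .$$
The sum on the left is at least $r_n^{x_n}$ if $I\triangle I_n$ meets $[n]$, and at most $T_nr_n^{x_n}$ otherwise. But $r_n^{x_n}/r_n^y\to1$, because $u_n\log r_n\to0$. Both alternatives are therefore impossible, which proves \eqref{infT}.

Write $a_m=r_m^{y/2}$ and $R_n=\sum_{m>n}a_m$. By \eqref{infT} there is $\kappa>0$ with $R_n\ge\kappa a_n$ for all $n$, and hence $R_{n+1}\ge\frac{\kappa}{1+\kappa}R_n$. Fix an integer $N\ge2C^2$. By monotonicity, for $1\le i\le N$,
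$$\sum_{j\ge0}a_{n+i+jN}\ge R_{n+i-1}/N\ge\kappa'a_n,$$
where $\kappa'>0$ does not depend on $n$. For $0<\beta\le1$, subadditivity of $u\mapsto u^\beta$ now gives $T_n(\beta y/2)\ge N(\kappa')^\beta$. So for all small $x>0$ we have $T_n(x)\ge C^2$ for every $n$, and also $P_\N(x)\ge1$. Lemma \ref{greedy} with $I_0=\emptyset$ shows that all such $x$ belong to $D$.
\end{proof}

\section{Opening a gap at a prescribed place}

Fix continuous non-increasing functions $f,g\colon(0,\infty)\to(0,\infty)$ such that $f\ge1$ and $g/f$ is bounded. In this section and the next, every weight has the form $\lambda^xf(x)$ or $\lambda^xg(x)$ with $0<\lambda\le1/5$.

A sequence $\vp$ is \emph{tame} if $D(\vp)\subset[0,2)$ and there are $\lambda_0>0$ and $\sigma_0\in[2^{-1/2},1)$ such that $\vp_m(x)=(\lambda_0\sigma_0^m)^xf(x)$ for all $m$ greater than some $n$. We call such an $n$ a \emph{cut}, and write $\tau_n=\sum_{m>n}\vp_m$. For $x\le2$ the terms after a cut satisfy Kakeya's condition, so
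\begin{equation}\label{union}
D(\vp)=\bigcup_{I\subset[n]}\big[s(I),\,s(I\cup\N_{>n})\big].
\end{equation}
A point $x>0$ lies in the interval indexed by $I$ exactly when
\begin{equation}\label{member}
\vp_I(x)\le1\le\vp_I(x)+\tau_n(x).
\end{equation}
These intervals are non-degenerate, since $\tau_n(x)\to\infty$ as $x\to0$. We call $x$ \emph{deep} if both inequalities in \eqref{member} are strict for some cut $n$ and some $I\subset[n]$. The deep points form an open subset of $\R$ which is contained in $D(\vp)$ and omits only finitely many of its points.

In the two lemmas below we are free to decrease $\eps$. By Lemma \ref{limit}, the perturbed spectrum will then stay inside $[0,2)$.

\subsection{Self-similar weights}
The first construction uses ratios whose $y$th powers are built from arithmetic progressions. Their second differences vanish at the exponent $y$, and at no other positive exponent.

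\begin{lma}\label{gapB}
Let $f=g=1$ and let $\vp$ be tame. Let $\mathcal C$ be a compact set of deep points, and let $U\subset D(\vp)$ be an open interval whose closure misses $\mathcal C\cup\{0\}$. For every $\eps>0$ and all large $n$ there is a tame $(n,\eps)$-perturbation $\vp'$ such that $D(\vp')$ has a gap contained in $U$ and every point of $\mathcal C$ is deep for $\vp'$.
\end{lma}

\begin{proof}
Assume that $\eps<|U|/20$. Choose $0<\delta<\eps$ such that $\mathcal C\cup U\subset[\delta,2]$ and $\operatorname{dist}(\mathcal C,U)\ge\delta$. By compactness there is $\gamma>0$ with $[1-\gamma,1+\gamma]\subset\Sigma(x)$ for all $x\in\mathcal C$. For large $n$ write $\vp_n(x)=\rho^x$. Then $2^n\le\rho^{-\kappa}$ for a constant $\kappa$. Fix $N\in\N$ and $\omega$ such that
\begin{equation}\label{omega}
\kappa/\delta+2^N<\omega<\delta(3^N-1)/8 .
\end{equation}
Constants below may depend on these choices, but not on $n$, $x$ or $y$. Put
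$$Q=\rho^{-\delta/4},\quad L=\lceil Q^2\rceil,\quad u_j=Q^{-3^{j-1}},\quad w_{\mathbf i}=\prod_{j=1}^N(1+i_ju_j)\quad(\mathbf i\in\{0,1,2\}^N).$$
Given $y\in U$, let $\vp'$ consist of the following terms, in order:
\begin{itemize}
\item $\vp_1,\dots,\vp_n$;
\item a batch of $2L$ copies of each of the weights $(\rho\,w_{\mathbf i}^{1/y})^x$;
\item the tail $(\rho^\omega\sigma_0^j)^x$, $j\ge0$.
\end{itemize}
For $\delta\le x\le2$ the new terms have total $O(\rho^{\delta/2})$. Hence $\vp'$ is a tame $(n,\eps)$-perturbation when $n$ is large.

\emph{The gap.} At $x=y$ a subsum of the batch equals $b\rho^y$, where $b=\sum_{\mathbf i}k_{\mathbf i}w_{\mathbf i}$ with $0\le k_{\mathbf i}\le2L$. Expanding the products writes $b$ as a combination of the $2^N$ square-free monomials in the $u_j$, with integer coefficients of size $O(L)$. So $b$ lies in a set $B$ which is independent of $y$ and satisfies $\#B\le\rho^{-\delta2^N}$.

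The tail has total $O(\rho^{\omega\delta})$. Thus $y\in D(\vp')$ forces
$$1-O(\rho^{\omega\delta})\le\vp_I(y)+b\rho^y\le1$$
for some $I\subset[n]$ and $b\in B$. By \eqref{level}, the set of such $y$ has measure $O(\rho^{\omega\delta-\kappa-\delta2^N})$, which tends to $0$ by \eqref{omega}. Choose $y$ outside this set and in the middle third of $U$. Since $D(\vp')$ is $3\eps$-dense in $U$, the point $y$ lies in a gap contained in $U$.

\emph{The deep points.} Let $x\in\mathcal C$ and $a=x/y$, so that $\delta/2\le a\le2/\delta$ and $|a-1|\ge\delta/2$. Define
$$\Delta_0(u)=1,\qquad\Delta_1(u)=(1+u)^a-1,\qquad\Delta_2(u)=(1+2u)^a-2(1+u)^a+1 .$$
By the mean value theorem, $|\Delta_e(u)|\asymp u^e$ for $0<u\le1$. For $0\le m<3^N$ with ternary expansion $m=\sum_je_j3^{j-1}$, put $d_m=\prod_j\Delta_{e_j}(u_j)$. Then $|d_m|\asymp Q^{-m}$, and $d_m$ is a combination of the $w_{\mathbf i}^a$ with integer coefficients of modulus at most $2^N$.

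Given a real number $z=O(1)$, subtract successively the nearest integer multiples of $d_0,d_1,\dots$. This approximates $z$ to within $O(Q^{1-3^N})$, using multipliers of size $O(Q)$. The approximation therefore has the form $\sum_{\mathbf i}l_{\mathbf i}w_{\mathbf i}^a$ with integers $|l_{\mathbf i}|\le L$. Put $M=L\sum_{\mathbf i}w_{\mathbf i}^a$. Using $L+l_{\mathbf i}$ copies of each weight, we see that $\rho^x(M+z)$ is within $O(Q^{1-3^N})$ of a subsum of the batch.

Let $v=1-\rho^{2\omega}/2$. Since $\rho^xM=O(\rho^{\delta/2})$, we have $v-\rho^xM\in\Sigma(x)$. Since $\tau_n(x)=O(\rho^x)$, it follows that $v-\rho^xM=\vp_I(x)+\rho^xz$ for some $I\subset[n]$ and $z=O(1)$. By \eqref{omega}, $Q^{1-3^N}=o(\rho^{2\omega})$. Hence some subsum of the terms of $\vp'$ preceding the tail lies in $(1-\rho^{2\omega},1)$. The tail has total at least $\rho^{2\omega}$, so $x$ is deep for $\vp'$.
\end{proof}

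\subsection{Crossing weights}
Lemma \ref{gapB} may open other gaps, in particular next to existing edges. To keep edges solid we need to open exactly one gap, and for this we use two weights whose graphs cross. Put
$$\psi=\log(g/f),\qquad h_y(x)=\exp\Big(\psi(x)-\frac xy\psi(y)\Big),\qquad H_y=\max\{h_y,1/h_y\},$$
so that $h_y(y)=1$. We say that $(f,g)$ is \emph{crossing} if $\psi$ is $C^1$ near $1$ and
\begin{equation}\label{crossing}
|\psi'(1)-\psi(1)|>3\log3,\qquad H_1<8\text{ on }[\tfrac12,1],\qquad H_1<3\text{ on }[\tfrac34,1].
\end{equation}

\begin{lma}\label{gapA}
If $(f,g)$ is crossing, there is $w_0>0$ with the following property. Let $\vp$ be tame, with spectrum $D\subset[0,1+w_0)$. Let $U$ be an open interval whose closure lies in the interior of $D\cap[1-w_0,\infty)$. For every $\eps>0$ and all large $n$ there is a tame $(n,\eps)$-perturbation whose spectrum $D'$ contains $D\setminus U$, has a gap contained in $U$, and has at most one more gap than $D$.
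\end{lma}

\begin{proof}
\emph{Step 1: two inequalities.} Consider the conditions
\begin{equation}\label{pair}
q^x<2+H_y(x),\qquad q^x\big(1-1/H_y(x)\big)<2 .
\end{equation}
First let $q=3^{1/y}$. For $y=1$ and $x\in[1/2,1]$ the second condition follows from \eqref{crossing}, because $3^{3/4}\cdot\frac78<2$. By continuity it holds for $|y-1|\le w_0$ and $x\in[1/2,1+w_0]$ if $w_0$ is small. The first condition is clear for $x<y$. By \eqref{crossing}, for one choice of sign the function $x\mapsto2+h_y(x)^{\pm1}-3^{x/y}$ has positive derivative whenever $(x,y)$ is near $(1,1)$. This function vanishes at $x=y$, so after decreasing $w_0$ the first condition also holds for $y<x\le1+w_0$. We may further assume that $2<q<4$. Then both conditions are trivial for $x\le1/2$.

Let $U'$ be the closed middle third of $U$. By compactness there is $\delta>0$ such that, with
$$q=(3+\delta)^{1/y},$$
we have $2<q<4$, and \eqref{pair} holds for all $y\in U'$ and $x\in(0,1+w_0]\setminus U$.

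The functions $h_y$ are uniformly bounded on $(0,2]$, and there $1-q^{-x}\ge3x/8$. So we can fix a non-degenerate compact interval $J\subset[2^{-1/2},1)$ such that
\begin{equation}\label{sigma}
\frac1{1-\sigma^x}\ge\frac{1+h_y(x)}{1-q^{-x}}\qquad(\sigma\in J,\ y\in U',\ 0<x\le2).
\end{equation}

\emph{Step 2: the perturbation.} For large $n$ write $\vp_n(x)=\rho^xf(x)$. Given $\ell\in\N$, $y\in U'$, $\sigma\in J$ and $\lambda\in[\rho q^{-\ell},\rho]$, let $\vp'$ consist of the following terms, in order:
\begin{itemize}
\item $\vp_1,\dots,\vp_n$, and then $n$ further copies of $\vp_n$;
\item for $0\le j<\ell$, the pair $A_j(x)=(\rho q^{-j})^xf(x)$ and $A_j(x)h_y(x)$;
\item the tail $(\lambda\sigma^j)^xf(x)$, $j\ge0$, whose total is $T(x)=\lambda^xf(x)/(1-\sigma^x)$.
\end{itemize}
The second member of each pair is $(\rho q^{-j}e^{-\psi(y)/y})^xg(x)$, so it has the allowed form. As $\rho$ decays exponentially in $n$, for large $n$ this is a tame $(n,\eps)$-perturbation for every choice of the parameters. Taking $\eps$ small, we have $D'\subset[0,1+w_0)$.

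For large $n$ we also have
\begin{equation}\label{bigger}
n\vp_n(x)\ge\min\{1,\tau_n(x)\}\qquad(0<x\le2).
\end{equation}
Indeed, if $\sigma_0^x\le n/(n+1)$ then $\tau_n(x)\le n\vp_n(x)$. Otherwise $\vp_n(x)\ge\min\{1,\lambda_0^2\}/e$. We now fix $n$.

Let $x\in(0,1+w_0]\setminus U$. We claim that the terms of $\vp'$ after the $n$th satisfy Kakeya's condition at $x$, once each pair is arranged with its larger member first. This is clear for the tail, and for the copies of $\vp_n=A_0$. Write the values of the $j$th pair as $mH$ and $m$, where $H=H_y(x)$. By \eqref{sigma}, $T(x)$ is at least the total which the pairs with $j\ge\ell$ would have had. So the terms after the $j$th pair total at least $m(1+H)/(q^x-1)$. It therefore suffices that
$$1\le\frac{1+H}{q^x-1}\qquad\text{and}\qquad H\le1+\frac{1+H}{q^x-1},$$
and these inequalities follow from \eqref{pair}. If $\lambda=\rho$, then by \eqref{sigma} the total $T(x)$ exceeds both members of every pair, so Kakeya's condition holds for $x\in U$ as well.

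Let $D''$ be the right-hand side of \eqref{union}, computed for $\vp'$ with our fixed $n$. By \eqref{member} and \eqref{bigger}, $D\subset D''$. We have just shown that $D'$ and $D''$ agree outside $U$, and that $D'=D''$ if $\lambda=\rho$. In particular $D'\supset D\setminus U$, so any gap of $D'$ which meets $U$ is contained in $U$. The other gaps of $D'$ are gaps of $D''$. The right endpoint of a gap of $D''$ is $s(I)$ for some $I\subset[n]$, and so is also the right endpoint of a gap of $D$. It remains to arrange that exactly one gap of $D'$ lies in $U$.

\emph{Step 3: at least one gap.} Take $\lambda=\rho q^{-\ell}$. At $x=y$ the two members of each pair coincide. A subsum of the terms preceding the tail therefore equals $\vp_I(y)+b\rho^yf(y)$, where $I\subset[n]$ and
$$b=k+\sum_{j<\ell}e_j(3+\delta)^{-j},\qquad0\le k\le n,\quad e_j\in\{0,1,2\}.$$
Also $T(y)=O((3+\delta)^{-\ell})$, uniformly in $\sigma\in J$. By \eqref{level}, the $y\in U'$ which belong to $D'$ for some $\sigma\in J$ lie in a set of measure $O(2^n(n+1)3^\ell(3+\delta)^{-\ell})$. Fix a large $\ell$, and fix $y\in U'$ outside this set.

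\emph{Step 4: exactly one gap.} Let $n'$ be the number of terms of $\vp'$ preceding the tail. Let $Z$ be the set of values $s(I)$, $I\subset[n']$, which lie in $\overline U$. For $z\in Z$ put
$$G(z)=1-\max\{\vp'_I(z):I\subset[n'],\ \vp'_I(z)<1\}.$$
Neither $Z$ nor $G$ depends on $\lambda$ or $\sigma$. By \eqref{union} and \eqref{member}, the gaps of $D'$ in $U$ correspond, through their right endpoints, to the points $z\in Z$ with $T(z)<G(z)$. This inequality says that
$$\lambda<\Lambda_z(\sigma):=\big(G(z)(1-\sigma^z)/f(z)\big)^{1/z}.$$
The functions $\Lambda_z$ are real analytic on $(0,1)$. They are pairwise different, since $\Lambda_z$ vanishes to order $1/z$ at $\sigma=1$. So we can fix $\sigma\in J$ for which the finitely many numbers $\Lambda_z(\sigma)$ are distinct. The largest of them is at most $\rho$ by Step 2, and exceeds $\rho q^{-\ell}$ by Step 3. Choose $\lambda\in[\rho q^{-\ell},\rho]$ smaller than the largest, but not smaller than any other. Then exactly one gap lies in $U$.
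\end{proof}

\section{Realising compact perfect sets}

Let $\vp^0$ be the sequence $(\lambda\sigma^j)^xf(x)$, $j\ge0$, where $\sigma$ is close to $1$ and $\lambda=(1-\sigma)/f(1)$. It is tame and $D(\vp^0)=[0,1]$.

\begin{prop}\label{build}
Let $K\subset[0,\infty)$ be compact and perfect, with $0\in K$.

{\rm(i)} If $K$ satisfies {\rm(B)} and $f=g=1$, then $K$ is equivalent to $D(\vp)$ for some $\vp$.

{\rm(ii)} If $K$ satisfies {\rm(A)} and $(f,g)$ is crossing, then for every $0<w<w_0$ the set $K$ is equivalent to $D(\vp)$ for some $\vp$. Moreover $[0,1-w]\subset D(\vp)$, and $\vp$ is an $(n,w)$-perturbation of $\vp^0$ for some $n$.
\end{prop}

\begin{proof}
Call the components of the interior of $K$ its \emph{blocks}, and let $\E(K)$ be the ordered set of all gaps and blocks. Their union is dense in $[0,\max K]$. It is enough to find an order-preserving bijection between $\E(K)$ and $\E(D(\vp))$ which takes gaps to gaps and blocks to blocks. Indeed, mapping each interval affinely onto its partner then gives an increasing bijection between dense subsets of two compact intervals, and this extends to the required homeomorphism.

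Any two blocks are separated by a gap. If $K$ satisfies (B), there are infinitely many gaps between any two members of $\E(K)$, and on either side of each member. For otherwise, as $K$ is perfect, some edge would be solid.

\emph{The stages.} At each stage we have a tame sequence with spectrum $D$, and finitely many \emph{items} of two kinds:
\begin{itemize}
\item \emph{markers}, which are points, exactly one in each gap of $D$;
\item \emph{cores}, which are disjoint non-degenerate compact intervals in the interior of $D$, consisting of deep points in case (i).
\end{itemize}
We also have an order-preserving injection from the items to $\E(K)$, which matches markers with gaps and cores with blocks. Items are never moved or removed. A \emph{slot} is a component of the complement of the items in $(0,\infty)$. Every slot meets the interior of $D$. Each unmatched member of $\E(K)$ \emph{belongs} to the slot in which its item must be placed if the order is to be preserved.

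We start from $\vp^0$. In case (i) there are no items. In case (ii) we start with the core $[1-w,1-w/2]$, matched with the block of $K$ which begins at $0$.

Suppose that $E\in\E(K)$ is unmatched, and that $V\subset D$ is an open interval in the slot to which $E$ belongs. We show how to match $E$ with a new item inside $V$. If $E$ is a block, we simply choose a core in $V$. If $E$ is a gap, we choose an open interval $U$ with $\overline U\subset V$ and perturb the sequence. In case (i) we use Lemma \ref{gapB}, with $\mathcal C$ the union of the cores. In case (ii) we use Lemma \ref{gapA}, noting that $U$ lies to the right of the first core.

In the perturbation, $n$ is taken larger than its previous value and $\eps$ at most half its previous value. We also require $100\eps$ to be smaller than the length of each component of $D$, the distance from each marker to $D$, and (in case (ii)) $w$. By Lemma \ref{limit}, all later spectra, including the limiting one, lie within $6\eps$ of $D$. Hence the present markers stay in distinct gaps for ever, and in case (ii) the spectra stay inside $[0,1+w_0)$. The two lemmas also preserve the required properties of the cores.

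We place a marker in a gap contained in $U$ and match it with $E$. In case (ii) every gap now has a marker. In case (i) finitely many gaps may still lack one. We mark them, and match the new markers with gaps of $K$ in the correct order. This is possible because $K$ has infinitely many gaps in every relevant position.

\emph{The schedule.} Enumerate $\E(K)$, and list the open intervals with rational endpoints as $V_1,V_2,\dots$, each appearing infinitely often. At step $k$ we first match the $k$th member of $\E(K)$, if it exists and is unmatched. Next, suppose that $V_k$ meets the current spectrum and lies in a slot to which an unmatched gap belongs. Then we match one such gap with a marker in $V_k$.

Let $\vp$ be the limiting sequence, or the last sequence if only finitely many perturbations are made. Every member of $\E(K)$ is matched. The cores lie in $D(\vp)$, and the markers lie in distinct gaps of $D(\vp)$. Distinct cores lie in the closures of distinct blocks, since a marker separates them. It remains to show that no gap or block of $D(\vp)$ has been missed.

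Let $z$ lie in a gap of $D(\vp)$. If there are finitely many perturbations, this gap has a marker. Otherwise consider the spectrum $D$ just before a perturbation with very small $\eps$. Then $z$ lies in a gap of $D$, and both $z$ and the marker of that gap are at distance more than $6\eps$ from $D$. The same is true of the segment between them, which therefore misses $D(\vp)$. So every gap of $D(\vp)$ contains a marker.

Suppose that a block $O$ of $D(\vp)$ meets no core. Since it contains no marker, it lies in a single slot at every stage. Choose a large $k$ such that $V_k\subset O$ and $V_k$ meets the current spectrum, and let $\Delta$ be the slot containing $O$ at that moment. No marker is placed in $V_k$, so no unmatched gap belongs to $\Delta$, and no marker is ever placed in $\Delta$. If no core borders $\Delta$, then $\Delta$ corresponds to a piece of $K$ which lies between two edges and has no gaps. As $K$ is perfect, this piece is the closure of a block, which eventually receives a core in $\Delta$. In either case some core is not separated from $O$ by a marker, and so is not separated from $O$ by a gap of $D(\vp)$. That core meets $O$, a contradiction.

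This gives the required bijection. In case (ii) no marker lies to the left of the first core, so $[0,1-w]\subset D(\vp)$. The last assertion follows from Lemma \ref{limit}(b).
\end{proof}

\noindent\emph{Proof of Theorem \ref{main}.}
The conditions are invariant under equivalence, and they are necessary by Theorem \ref{clu} and Proposition \ref{obstruction}. If (B) holds, Proposition \ref{build}(i) gives weights $\lambda_n^x$, which are realised by similarities.

Suppose that (A) holds. Put $t=t(x)=(15/16)^x$ and
$$f(x)=1+\frac t{1-t},\qquad g(x)=1+\beta^x\frac t{1-t}.$$
We check that $(f,g)$ is crossing for small $\beta>0$. As $\beta\to0$, the ratio $g/f=1-t+\beta^xt$ tends to $1-t$ in $C^1[1/2,2]$. The conditions \eqref{crossing} are open, so it suffices to check them in this limit, where $h_1(x)=16^x(1-t(x))$. This function is increasing, with $h_1(1)=1$. By concavity $1-t(x)>x/16$ on $(0,1)$, so $h_1(1/2)>1/8$ and $h_1(3/4)>3/8$. Finally,
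$$\psi'(1)-\psi(1)=\log16+15\log\tfrac{16}{15}>3.7>3\log3 .$$

Since $(1-t(1))\vp^0_\N(1)=1/16$, we can choose $w<\min\{w_0,1/2\}$ such that $(1-t)\vp^0_\N<1/2$ at $x=1-w$. Let $\vp$ be given by Proposition \ref{build}(ii). Put $(a_n,b_n)=(\lambda,\lambda)$ if $\vp_n=\lambda^xf$, and $(a_n,b_n)=(\lambda,\beta\lambda)$ if $\vp_n=\lambda^xg$. Apply Lemma \ref{realise} with $p=1$ and $r=15/16$.

Equation \eqref{high} reads $\vp_I(x)=1$, so the subsystems containing $B_1$ contribute exactly $\Lambda^{-1}D(\vp)$ to the spectrum. For the terms inherited from $\vp^0$ we have $a_n^x=(1-t)\vp_n(x)$, and for all terms $a_n^x\le\vp_n(x)$. Hence $\sum_na_n^{1-w}\le\frac12+w<1$. By \eqref{low}, the remaining subsystems have dimensions in $\Lambda^{-1}[0,1-w]$, which is contained in $\Lambda^{-1}D(\vp)$. The spectrum is therefore $\Lambda^{-1}D(\vp)$, and this is equivalent to $K$. \qed

\medskip
\noindent\emph{Proof of Corollary \ref{homeo}.}
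If $K$ has no solid edge, a translate of $K$ satisfies (B). Otherwise, after a reflection, $K$ has a solid edge $y$ which is the left endpoint of a block. The sets $K\cap[y,\infty)$ and $K\cap(-\infty,y)$ are both compact. Translate the first so that it begins at $0$, and place the second strictly to its right. The result is homeomorphic to $K$ and satisfies (A). \qed

\section{Self-similar, nonlinear and self-affine examples}

\subsection{Self-similar spectra}\mbox{}

\medskip
\noindent\emph{Proof of Theorem \ref{selfsim}.}
Let $r_1\ge r_2\ge\dots$ be the ratios, and write $D=D(\F)$ and $y=\max D$. If $\theta=y$, then $D=[0,y]$ by (F2). Otherwise choose $y_0\in(\theta,y)$ with $[y_0,y]\subset D$, and put $E(x)=\sum_nr_n^x-1$. Passing to complements, a point $x>\theta$ lies in $D$ exactly when $E(x)$ is a subsum of $(r_n^x)$.

For large $n$ the number $x_n=s(\N\setminus\{n\})$ lies in $(y_0,y)$, and $E(x_n)=r_n^{x_n}$. For $x$ slightly greater than $x_n$ we have $E(x)<r_n^x$. Since $E(x)$ is a subsum, it is then at most $\sum_{m>n}r_m^x$. Letting $x$ decrease to $x_n$ gives $\sum_{m>n}(r_m/r_n)^{x_n}\ge1$, and this inequality persists for smaller exponents. So a fixed tail of $(r_n^x)$ satisfies Kakeya's condition for all $x\in(\theta,y_0]$. As in \eqref{union}, $D\cap(\theta,y_0]$ is a finite union of intervals. Since $D$ also contains $[0,\theta]$ and $[y_0,y]$, the proof is complete. \qed

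\subsection{The conjectures of Das and Simmons}\mbox{}

\medskip
\noindent\emph{Proof of Theorem \ref{dsfalse}.}
We ignore the factor $\Lambda$ in Lemma \ref{realise}, which has no effect on the conjectures.

\emph{A symmetric spectrum.} Take $p=2$, $r=1/2$, $a_n=a(3/4)^n$ and $b_n=b(3/4)^n$, where $a$ is small and $a\le b\le1/2$. Kakeya's condition holds in \eqref{low} and \eqref{high} for $x\le2$. The subsystems with $j<2$ therefore fill $[0,A]$, where
$$2^{-A}+\sum_na_n^A=1,$$
and $A\to0$ as $a\to0$. Let $B$ solve \eqref{high} with $I=\N$; it depends continuously on $b$. If $B\le2$, the subsystems with $j=2$ fill $[1,B]$.

For $b=a$, the equation for $B$ is $2^{1-B}+\sum_na_n^B=1$, and comparison with the equation for $A$ gives $B<1+A$. For $b=1/2$, the number $B-1$ is bounded below by a positive constant independent of $a$, so $B>1+A$ if $a$ is small. For some intermediate $b$ the spectrum is thus $[0,A]\cup[1,1+A]$ with $A<1$. This set equals its mirror image and is not an interval.

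\emph{Increasing local dimension.} Take $p=3$ and $r=1/3$. Choose $\sigma<1$ with $\sigma^2/(1-\sigma^2)\ge3^6$, a large integer $m$ and a small $b>0$. Put $b_n=b\sigma^n$ and $a_n=b\sigma^{m\lceil n/m\rceil}$. The $n$th summand in \eqref{high} lies between $t^3b_n^x/(1-t^3)$ and $b_n^x/(1-t^3)$. Since $t^3\ge3^{-6}$ for $x\le2$, the summands satisfy Kakeya's condition. So the subsystems with $j=3$ fill a non-degenerate interval $[1,B]$.

The points of the spectrum below $1$ come from \eqref{low}. The $a_n$ are constant in runs of length $m$, so the $B_i$ and the first $k$ runs give at most $3(m+1)^k$ different equations. By \eqref{shift} with $\eps=1/2$, the part of the spectrum in $(0.6,1)$ is covered, for large $k$, by that many intervals of length $O(\sigma^{mk/2})$. Its dimension is therefore at most $2\log(m+1)/(m\log(1/\sigma))$, which is less than $1$ for large $m$. Hence the local dimension is less than $1$ at the point $\log2/\log3$ of the spectrum, but equals $1$ on $[1,B]$.

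\emph{Failure of the trichotomy.} Let $K$ be the union of the middle-third Cantor set and its gaps of even generation. It satisfies (B), has infinitely many gaps, and is the closure of its interior. By Theorem \ref{main} it is equivalent to a self-similar spectrum. That spectrum has local dimension $1$ at every point but is not a finite union of intervals, so it is of none of the three proposed types. \qed

\subsection{Self-affine spectra}
For $A\in GL_2(\R)$, the singular value function is $\phi^x(A)=\|A\|^x$ for $x\le1$, and $\phi^x(A)=\|A\|^{2-x}|\det A|^{x-1}$ for $1\le x\le2$. Using $\phi^x(A_w)$ in place of $\|S_w'\|_\infty^x$ in the definition of $P_I(x)$ turns $s(I)$ into the affinity dimension. This is always an upper bound for $\hd F_I$ \cite{Fa,KM}. In the examples below $s(I)=\lim_ns(I\cap[n])$, by \eqref{shift} or Lemma \ref{twosided}. So equality holds for all subsystems as soon as it holds for the finite ones.

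\medskip
\noindent\emph{Proof of Theorem \ref{affine}(i).}
As in the proof of Corollary \ref{homeo}, we may assume that the set satisfies (A) or (B). In case (B) we use similarities. In case (A), take $f=1$ and $g(v)=\exp(-8\max\{v-\frac12,0\})$. Then $\psi'(1)-\psi(1)=-4$, and $H_1(v)=e^{4(1-v)}$ on $[1/2,1]$. So $(f,g)$ is crossing, and Proposition \ref{build}(ii) provides a sequence $\vp$.

Let $\Lambda$ be large. To the weight $\lambda^vf(v)$ associate the matrix $\operatorname{diag}(\lambda^{1/2},\lambda^\Lambda)$, and to $\lambda^vg(v)$ associate $\operatorname{diag}(\lambda^{1/2},e^{-8\Lambda}\lambda^\Lambda)$. The function $\phi^x$ is multiplicative on products of these matrices $A_n$. Moreover $\phi^x(A_n)=\vp_n(v(x))$, where $v(x)=x/2$ for $x\le1$ and $v(x)=\frac12+\Lambda(x-1)$ for $1\le x\le2$. The affinity dimensions of the subsystems thus form the set $v^{-1}(D(\vp))$.

The second diagonal entries have sum less than $1$. So we can choose an open set of translations for each map in such a way that the images of the unit square always lie in disjoint horizontal strips of it. All the norms are less than $1/2$. By the theorem of Falconer \cite{Fa} and Solomyak \cite{So}, a finite system with this property has dimension equal to the minimum of $2$ and its affinity dimension, for almost all translations. There are only countably many finite subsystems, so almost every choice of translations works for all of them. \qed

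\medskip
\noindent\emph{Proof of Theorem \ref{affine}(ii).}
We use matrices
$$A=a\begin{pmatrix}1&1\\1&1+\delta\end{pmatrix},\qquad0<\delta\le1,$$
with a different $\delta$ for each map. The slopes $v$ of the eigenlines satisfy $\delta=v-1/v$, so no two of these matrices share an eigenline. As their eigenvalues are positive and distinct, any two of them form a strongly irreducible pair. By \cite[Lemma 2.3]{Ju}, Lemmas \ref{twosided} and \ref{greedy} apply to $\Phi(w)=\phi^x(A_w)$, with a constant independent of $x\le2$. Note that $\|A\|\le3a$, and that $\phi^x(A)\asymp a^x\delta^{x-1}$ for $1\le x\le2$.

Begin with about $a_0^{-2}/100$ maps having $a=a_0$ and $\delta\in[1/2,1]$, with disjoint images in the lower half of the unit square. If $a_0$ is small, Lemma \ref{twosided} shows that their affinity dimension exceeds $3/2$. Put $L_k=2^{k^2}$. For each $k\ge k_0$ append a group of $N_k=5kL_{k+1}$ maps, indexed by $0\le j<N_k$, with
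$$a=e^{-L_k},\qquad e^{-(j+1)/k}\le\delta\le e^{-j/k}.$$
For large $k_0$ their images can be placed disjointly in the upper half of the square. By the theorem of B\'ar\'any, Hochman and Rapaport \cite{BHR}, every finite strongly irreducible subsystem has dimension equal to its affinity dimension. Hence $\hd F_I=s(I)$ for all $I$. Also $s(\N)<2$, since the images have total area less than $1$.

Let $3/2\le x\le2$ and consider the $j$th map of group $k$. If $j<N_k-k$, then $\phi^x$ is at least a constant times as large on each of the next $k$ maps. Otherwise its value of $\phi^x$ is $O(e^{-2L_{k+1}})$, and the same conclusion holds for the first $k$ maps of group $k+1$. Thus the hypothesis of Lemma \ref{greedy} holds for some $n_0$ independent of $x$. The spectrum therefore contains the non-degenerate interval $[s([n_0]),s(\N)]$, and its maximum is solid.

Now let $k$ be large. If $I$ contains two maps which precede group $k+1$, then $P_I(x)\ge2e^{-L_kx}$ for $x\le1$, so $s(I)>1/(2L_k)$. If it contains at most one, then at $x=1/(4L_k)$ we have
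$$P_I(x)\le2^{-x}+\sum_{i>k}N_i(3e^{-L_i})^x=2^{-x}+o(1/L_k)<1 .$$
The spectrum thus misses $[1/(4L_k),1/(2L_k)]$ for all large $k$, so $0$ is not solid. By Proposition \ref{obstruction}, it is not equivalent to a conformal spectrum. \qed

\begin{rem*}\end{rem*}
\end{document}
% placeholder removed below
</placeholder>

\end{document}
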